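# A short proof of the congruence kernel theorem for branch groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartholdi, Siegenthaler and Zalesskii proved that the congruence kernel of a level-transitive, self-similar, regular branch group is independent of the branch action and is abelian-by-(finite exponent). We prove this from the definitions in less than a page. Independence follows from a minimality property: in a weakly branch group, every descending chain of normal subgroups with trivial intersection eventually enters each level stabiliser. The same elementary lemma gives Garrido's theorem that the branch kernel is independent of the action. We also identify the congruence kernel as the largest normal subgroup of the profinite completion that meets the group trivially.

## 1. Definitions and statement

Let a group $G$ act faithfully, on the right, on a locally finite rooted tree $T$. Let $T_n$ be the finite set of vertices of level $n$. The vertices *below* $v$ are $v$ and its descendants. A subgroup *moves* $v$ if one of its elements does. Put

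- $\mathrm{St}(n)$ = the subgroup fixing every vertex of level at most $n$;
- $R(v)$ = the subgroup fixing every vertex that is not below $v$;
- $R(n)=\prod_{v\in T_n}R(v)$.

We add a subscript naming the tree when there are two actions. The subgroups $R(n)\le \mathrm{St}(n)$ are normal in $G$ and decrease with $n$, and $\bigcap_n\mathrm{St}(n)=1$. We have $R(v)^g=R(v^g)$. For distinct $v,w\in T_n$, the groups $R(v)$ and $R(w)$ have disjoint supports, so they commute and intersect trivially.

The action is *weakly branch* if $R(v)\ne1$ for all $v$. No transitivity is required here. The action is *branch* if it is transitive on each level and each $R(n)$ has finite index. We include transitivity in this term because it is a standing assumption in the main theorems of [BSZ].

Suppose that $T=X^*$ is the tree of words over a finite alphabet $X$. The *section* $g_v$ is defined by $(vw)^g=v^gw^{g_v}$. For $h\in\operatorname{Aut}X^*$, let $v*h$ be the automorphism acting as $h$ below $v$ and trivially elsewhere. The action is *self-similar* if all sections of elements of $G$ lie in $G$. A branch action is *regular branch over* $K\le G$ if $v*K\le K$ for all $v$, and $\prod_{v\in X^n}v*K$ has finite index in $G$ for all $n\ge0$. In particular, $K$ has finite index.

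The subgroups $\mathrm{St}(n)$ define the *congruence topology* on $G$, and the subgroups $R(n)$ define the *branch topology*. Let $\widehat G$ be the profinite completion, and let $\operatorname{cl}$ denote closure in $\widehat G$. The *congruence kernel* $C$ and, for a branch action, the *branch kernel* $B$ are

$$C=\ker\bigl(\widehat G\to\varprojlim G/\mathrm{St}(n)\bigr)=\bigcap_n\operatorname{cl}\mathrm{St}(n),$$

$$B=\ker\bigl(\widehat G\to\varprojlim G/R(n)\bigr)=\bigcap_n\operatorname{cl}R(n).$$

Each depends only on the corresponding topology. The *rigid kernel* is

$$\ker\bigl(\varprojlim G/R(n)\to\varprojlim G/\mathrm{St}(n)\bigr)=\varprojlim \mathrm{St}(n)/R(n)\;\cong\; C/B .$$

For finite $G$ all three kernels are trivial, so **we assume that $G$ is infinite**. A branch action is then weakly branch, since $R(n)\neq1$ and its factors $R(v)$ are conjugate.

**Main Theorem.**

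1. *Suppose the action is weakly branch, and let $N_1\ge N_2\ge\cdots$ be normal subgroups of $G$ with trivial intersection. Then every $\mathrm{St}(n)$ contains some $N_m$. Consequently, all weakly branch actions of $G$ have the same congruence topology and the same congruence kernel.*
2. *If the action is branch, then $B$ is abelian.*
3. *If the action is self-similar and regular branch over $K$, then $C/B$ has finite exponent. The exponent divides every $e\geq1$ such that $g^e\in K$ for all $g\in G$, for instance $e=[G:K]!$.*

*In particular, the congruence kernel of a level-transitive, self-similar, regular branch group does not depend on the branch action and is abelian-by-(finite exponent).*

The last sentence is the main theorem of [BSZ], Theorem C, which combines Theorems A and B there. Part 1 contains Theorem A, and parts 2 and 3 contain Theorem B. Theorem D of [BSZ] says that the branch kernel of one branch action lies in the congruence kernel of any other. It follows from part 1 because $B\le C$.

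## 2. Earlier proofs, and what is new

**Independence of the action.** The proof in [BSZ] first establishes the structure theorem, which shows that $C$ satisfies a group law. It then uses Abért's theorem on separating actions [Ab] to show that no non-trivial normal subgroup of a branch group satisfies a law. Both actions must be self-similar and regular branch.

Garrido [Ga1] proved that the congruence and branch topologies are the same for any two branch actions. Her proof embeds both trees in Wilson's structure graph, whose vertices are equivalence classes of basal subgroups. It uses the absence of non-trivial virtually soluble subgroups with finitely many conjugates, Fitting's theorem and Dicman's lemma. For the branch topology it also uses rigid normalisers.

Her thesis extends the independence of the congruence kernel to level-transitive weakly branch actions ([Ga2, Theorem 6.5], as quoted in [FGU]). Fariña-Asategui [FA] reproves the weakly branch statement in the framework of basal subgroups. Another route is to reconstruct the action on the boundary of the tree from the abstract group, as in the work of Lavreniuk and Nekrashevych [LN].

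**Structure of the kernel.** In [BSZ], commutativity of $B$ comes from Grigorchuk's commutator lemma [Gr, proof of Theorem 4]. The exponent bound uses the maximal branching subgroup and a cofinality theorem for it [BSZ, Lemmas 1.2, 1.4, 1.5 and Corollary 1.6]. The later description of the rigid kernel by Garrido and Šunić [GS] uses the same corollary.

**What is new.** The main contribution is the proof of part 1.

Even without the language of the structure graph, Garrido's argument has to match the rigid stabilisers of one tree with those of the other. For this it passes to finite-index subgroups, so it needs to know that rigid stabilisers are not virtually abelian. The proof below does no matching. It needs one non-trivial commutator at each vertex of one tree, and it uses nothing about the other action except faithfulness. It therefore gives a stronger statement, about arbitrary normal chains and without transitivity.

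For part 3, we show that the coordinate computation of [BSZ] applies directly to $\mathrm{St}(n)/R(n)$. This removes the maximal branching subgroup and the cofinality theorem. Part 2 is the argument of [BSZ], carried out in one finite quotient at a time, and we claim no novelty for it. The lemma in Section 3 is also standard. We prove it anyway, so that no result about branch groups is quoted.

Section 3 is the entire proof of the Main Theorem. Section 4 contains complements that are not needed for it. We do not revisit the module description of $B$ (Theorem E) or the examples in [BSZ].

## 3. Proof of the Main Theorem

**Lemma.** *Let $v$ be a vertex.*

*(a) If a subgroup $N\le G$ is normalised by $R(v)$ and moves $v$, then $R(v)'\le N$.*

*(b) If the action is weakly branch, then $R(v)'\ne1$.*

*Proof.* (a) Let $g\in N$ move $v$, and let $a,b\in R(v)$. The element $a^g\in R(v^g)$ commutes with $b$. Since $a$ and $a^g$ have the same image in $R(v)N/N$, we get $[a,b]\in N$.

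(b) Take $1\ne a\in R(v)$, a vertex $u$ moved by $a$, and $1\ne b\in R(u)\le R(v)$. Then $b^a$ lies in $R(u^a)$, which meets $R(u)$ trivially. So $b^a\ne b$. ∎

**Proof of part 1.** For each $v\in T_n$, choose $1\ne c_v\in R(v)'$, using (b). There are finitely many $c_v$, so some $N_m$ contains none of them. By (a), $N_m$ moves no vertex of $T_n$. A tree with a weakly branch action has no leaves, so $N_m\le\mathrm{St}(n)$.

Given weakly branch actions on $T$ and $S$, take $N_m=\mathrm{St}_S(m)$. Then every $\mathrm{St}_T(n)$ contains some $\mathrm{St}_S(m)$, and the same holds with $T$ and $S$ exchanged. The two congruence topologies therefore coincide, and so do the two congruence kernels. ∎

**Proof of part 2.** Let $N$ be a normal subgroup of finite index in $G$. It is non-trivial, so it moves a vertex, say of level $n$. By normality and transitivity it moves every vertex of $T_n$. By (a),

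$$R(n)'=\prod_{v\in T_n}R(v)'\le N .$$

The image of $B$ in $G/N$ thus lies in the abelian group $R(n)N/N$. This holds for every $N$, so $B\le\varprojlim G/N$ is abelian. ∎

**Proof of part 3.** Let $g\in\mathrm{St}(n)$. In $\operatorname{Aut}X^*$ we have $g=\prod_{v\in X^n}v*g_v$ with commuting factors, so

$$g^e=\prod_{v\in X^n}v*(g_v^{\,e}).\tag{$*$}$$

By self-similarity $g_v\in G$, so $g_v^{\,e}\in K$. The factor at $v$ therefore lies in $v*K\le R(v)$, and $g^e\in R(n)$. Every $\mathrm{St}(n)/R(n)$ has exponent dividing $e$, and so does their inverse limit $C/B$. ∎

## 4. Complements

### Independence of the branch and rigid kernels

The Lemma also gives Garrido's second theorem [Ga1, Theorem 2], without the structure graph or rigid normalisers.

**Proposition 1.** *Any two level-transitive weakly branch actions of $G$ define the same branch topology. In particular, all branch actions of $G$ give the same groups $B$ and $C/B$.*

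*Proof.* Call the trees $T$ and $S$, and fix $n$ and $v\in T_n$. By part 1, choose $m$ with $\mathrm{St}_S(m)\le\mathrm{St}_T(n)$. The non-trivial group $R_T(v)$ moves some vertex $u$ of $S$, and hence every vertex below $u$. Passing to a descendant, we may assume that $u$ has level $k\ge m$. Then $R_S(u)\le\mathrm{St}_T(n)$, so $R_S(u)$ normalises $R_T(w)$ for every $w\in T_n$.

Let $w\in T_n\smallsetminus\{v\}$. If $R_T(w)$ moved a vertex $y$ below $u$, the Lemma applied on $S$ would give

$$1\ne R_S(y)'\le R_T(v)\cap R_T(w)=1 .$$

So $R_T(w)$ and $R_S(u)$ have disjoint supports in $S$, and they commute. For each vertex $x$ below $w$, the group $R_S(u)$ then centralises $R_T(x)\neq1$, and therefore fixes $x$.

This holds for all $w\neq v$, so $R_S(u)\le R_T(v)$. Taking normal closures gives $R_S(k)\le R_T(n)$. Exchanging $S$ and $T$ completes the proof. ∎

### An intrinsic description of the congruence kernel

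Part 1 has a topological form, in which the congruence topology and kernel are described without a tree. I have not found this statement in the literature. It is an analogue of Gaughan's theorem on symmetric groups ([Gau]; see also [BGP]). The sets $\{g:[a^g,b]\ne1\}$ used below are a known tool for groups of homeomorphisms; see Chang and Gartside [CG, Section 4].

**Proposition 2.** *Suppose the action of $G$ is weakly branch. Then the congruence topology is contained in every Hausdorff group topology on $G$. Moreover, $C$ is the largest normal subgroup of $\widehat G$ that meets $G$ trivially.*

*Proof.* Given a vertex $v$, choose non-commuting $a,b\in R(v)$. Every $g\in G$ that moves $v$ satisfies $[a^g,b]=1$. So the stabiliser of $v$ contains

$$\{g\in G:[a^g,b]\ne1\}.$$

This set is an open neighbourhood of $1$ in any Hausdorff group topology. Hence vertex stabilisers are open in such a topology, and so is each $\mathrm{St}(n)$.

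The group $\widehat G$ acts continuously on $T$ with kernel $C$, and $C\cap G=1$ by faithfulness. Let $M\trianglelefteq\widehat G$ be a subgroup not contained in $C$. Some $x\in M$ moves a vertex $v$; choose $a,b\in R(v)$ as above. The element $x$ is a limit of elements of $G$ that move $v$, so $[a^x,b]=1$. Since $a^x\equiv a \pmod M$, we get $1\ne[a,b]\in M\cap G$. ∎

### The just-infinite case

An infinite group is *just-infinite* if all its non-trivial normal subgroups have finite index. The next statement contains Corollary F of [BSZ].

**Proposition 3.** *If $G$ is just-infinite, self-similar and regular branch over $K$, then $C$, and hence $B$, has finite exponent.*

*Proof.* Let $L\le K$ be normal of finite index in $G$. It meets each infinite group $v*K$ non-trivially, so its action is weakly branch. By part (b) of the Lemma, $L'\ne1$. Thus $G/L'$ is finite, say of exponent $e$.

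For $g\in\mathrm{St}(n)$, formula $(*)$ gives $g^e\in\prod_{v\in X^n} v*L'\le R(n)'$. By the proof of part 2, every finite-index normal subgroup $N$ contains some $R(n)'$. The image of $C$ in $G/N$ lies in $\mathrm{St}(n)N/N$, so it has exponent dividing $e$. This holds for all $N$, so $C$ has exponent dividing $e$. ∎
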